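\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of Smilansky's $\zeta$ identity\\ for discrete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smilansky's identity expresses a product over the periodic orbits of a weighted
graph through the characteristic polynomial of its Laplacian. It is proved here
by a single substitution, which makes the secular matrix block triangular and
displays the Laplacian in the only nontrivial diagonal block. The product,
ordered by period, is shown to converge throughout the lower half plane, and the
trace formula follows. Finally, the convergence is shown to be only conditional
when the graph has more bonds than vertices.
\end{abstract}

\section{Introduction and preliminaries}

The scattering approach to quantum graphs \cite{KS} encodes a spectrum in a
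unitary matrix on directed bonds, and through its traces in periodic orbits. In
2007 Smilansky \cite{Sm} carried this approach over to discrete Laplacians. His
main result is a relative of the Ihara--Bass formula \cite{Ihara,Bass} in which
orbits may back-scatter and their amplitudes depend on the spectral parameter.
The purpose of this note is to give a short and complete proof of that result.
The notation is fixed first.

Consider a finite simple graph with $V$ vertices, none of them isolated, and $B$
bonds. Each of the $2B$ \emph{directed bonds} $d$ has an origin $o(d)$, a
terminus $t(d)$, a reverse $\hat d$ and a weight $w_d=w_{\hat d}>0$. Define
\begin{equation}
(C\psi)_j=\sum_{o(e)=j}w_e\,\psi_{t(e)},\qquad
u_j=\sum_{o(e)=j}w_e,\qquad D=\operatorname{diag}(u_j).
\end{equation}
The \emph{Laplacian} $L=D-C$ is real and symmetric, with eigenvalues
$\lambda_1,\dots,\lambda_V$. Unit weights give the ordinary Laplacian, and
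general weights give the generalized Laplacian of \cite{Sm}.

For a complex spectral parameter $\lambda$, put $\mu_j=\lambda-(1+i)u_j$. When no
$\mu_j$ vanishes, the \emph{evolution operator} $U=U(\lambda)$ acts on
$f\in\mathbb C^{2B}$ by
\begin{equation}\label{eq:U}
(Uf)_d=i f_{\hat d}-\frac{2\sqrt{w_d}}{\mu_j}\sum_{o(e)=j}\sqrt{w_e}\,f_{\hat e},
\qquad j=o(d).
\end{equation}
This is the operator of \cite{Sm}, where the coefficient $2/\mu_j$ is written as
$i(1+e^{i\alpha_j})/u_j$, with
$e^{i\alpha_j}=(u_j+i(u_j-\lambda))/(u_j-i(u_j-\lambda))$.

A \emph{periodic orbit} $p$ of period $n_p=n$ is a sequence $d_1,\dots,d_n$ with
$t(d_k)=o(d_{k+1})$, indices being taken modulo $n$ and cyclic shifts being
identified. It is \emph{primitive} if it is not a repetition of a shorter orbit.
From now on $p$ ranges over primitive orbits. The amplitudes and the $\zeta$
function are
\begin{equation}\label{eq:zeta}
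a_p=U_{d_1,d_n}\cdots U_{d_3,d_2}U_{d_2,d_1},\qquad
\zeta_S(\lambda)^{-1}=\lim_{N\to\infty}\prod_{n_p\le N}\bigl(1-a_p(\lambda)\bigr).
\end{equation}

The link between $\zeta_S$ and $L$ is the determinant $\det(I-U)$. Smilansky
evaluated it by comparing zeros and poles. Mizuno and Sato \cite{MS} gave proofs
by a weighted $\zeta$ function and by Bass' method, and Gnutzmann and Smilansky
\cite{GS} extended the formula to Hermitian matrices. The simplest earlier proof
known to me is that of Komatsu, Konno and Sato \cite{KKS}, who follow Watanabe
and Fukumizu \cite{WF}; see \cite[Proposition 2.1]{FM} for a recent use of the
same scheme. With $J$ denoting bond reversal, it factors $U-iJ$ through incidence
matrices, inverts $I-iJ$, applies the identity $\det(I-XY)=\det(I-YX)$, and
evaluates the resulting matrix products.

The proof below replaces these four steps by one substitution. Of determinants it
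uses only the product rule and the rule for block triangular matrices. The gain
is one of economy, since both proofs rest on the fact that $U-iJ$ has rank $V$.
The ingredients also have precedents. The substitution is, up to normalization,
the bond wave function of \cite{Sm}, with no matching condition imposed at the
vertices. For the Ihara function, bonds with a common origin are grouped in the
matrix argument of Foata and Zeilberger \cite{FZ}, and invariant subspaces built
from vertex functions are used by Kotani and Sunada \cite{KoSu}.

The next section evaluates the determinant, proves that the product converges to
it, and derives the trace formula. No result of the cited papers is assumed. The
last section explains why the convergence needs an argument of its own.

\section{The secular function, the $\zeta$ function and the trace formula}

Two statements will be proved, for arbitrary weights. First, whenever no $\mu_j$
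vanishes,
\begin{equation}\label{eq:det}
\det\bigl(I-U(\lambda)\bigr)=\frac{2^B\det(\lambda I-L)}{\prod_{j=1}^V\mu_j}.
\end{equation}
Second, the limit in \eqref{eq:zeta} exists locally uniformly for
$\im\lambda<0$, and there
\begin{equation}\label{eq:main}
\zeta_S(\lambda)^{-1}=\det\bigl(I-U(\lambda)\bigr)
=\frac{2^B\,i^V\det(\lambda I-L)}{\prod_{j=1}^V\bigl(u_j-i(u_j-\lambda)\bigr)}.
\end{equation}
The last expression is \eqref{eq:det} rewritten, because
$i\mu_j=u_j-i(u_j-\lambda)$. This is Smilansky's identity, normalized as in
\cite[Theorem 3]{KKS}. The version printed in the preprint of \cite{Sm} omits the
constant $2^Bi^V$ and has the opposite sign of $i$ in the denominator. These are
misprints: $U$ has its poles at $\lambda=(1+i)u_j$, and $\det(I-U)$ tends to
$\det(I-iJ)=2^B$ as $\lambda\to\infty$.

The proof of \eqref{eq:det} consists of a substitution and an inspection.

\medskip
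\noindent\textit{I. The substitution.} Put
$f_d=\frac12\sqrt{w_d}\,(g_d+ig_{\hat d})$, so that
$f_d-if_{\hat d}=\sqrt{w_d}\,g_d$. Then \eqref{eq:U} gives
\begin{equation}\label{eq:T}
\frac{(f-Uf)_d}{\sqrt{w_d}}
=g_d+\frac1{\mu_j}\sum_{o(e)=j}w_e\,(g_{\hat e}+ig_e),\qquad j=o(d).
\end{equation}
Call the right-hand side $(Tg)_d$. On each pair $\{d,\hat d\}$, the substitution
has determinant $w_d/2$ and the division by $\sqrt{w_d}$ has determinant $1/w_d$.
Hence $\det(I-U)=2^B\det T$.

\medskip
\noindent\textit{II. The triangular form.} Let $\mathcal V$ be the
$V$-dimensional space of vectors which depend only on the origin,
$g_d=\psi_{o(d)}$. By \eqref{eq:T}, $Tg-g$ lies in $\mathcal V$ for every $g$. In
any basis which begins with a basis of $\mathcal V$, therefore,
\begin{equation}
T=\begin{pmatrix}T|_{\mathcal V}&*\\0&I\end{pmatrix}.
\end{equation}
For $g_d=\psi_{o(d)}$, the right-hand side of \eqref{eq:T} is
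\begin{equation}
\psi_j+\frac{(C\psi)_j+iu_j\psi_j}{\mu_j}=\frac{(\lambda\psi-L\psi)_j}{\mu_j}.
\end{equation}
Thus $\det T=\det(\lambda I-L)/\prod_j\mu_j$, and \eqref{eq:det} is proved.

\medskip
As a formal expansion in periodic orbits, the first equality in \eqref{eq:main}
is the usual expansion of $\log\det$. The next three steps carry it out and show
that it converges. Let $\lambda$ range over a compact set $\mathcal K$ in the
open lower half plane.

\medskip
\noindent\textit{III. Loss of norm.} By \eqref{eq:U}, the vertex $j$ maps its
incoming amplitudes $(f_{\hat e})_{o(e)=j}$ to the outgoing ones by the matrix
\begin{equation}\label{eq:sigma}
\sigma^{(j)}=i\bigl[(I-P_j)+\rho_jP_j\bigr],\qquad
\rho_j=\frac{\lambda-(1-i)u_j}{\lambda-(1+i)u_j},
\end{equation}
where $P_j$ is the orthogonal projection on the unit vector
$(\sqrt{w_e/u_j})_{o(e)=j}$. Consequently
\begin{equation}\label{eq:loss}
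\|Uf\|^2=\|f\|^2-\sum_{j=1}^V\frac{1-|\rho_j|^2}{u_j}\,
\Bigl|\sum_{t(e)=j}\sqrt{w_e}\,f_e\Bigr|^2 .
\end{equation}
Below the real axis $|\rho_j|<1$, so $\|U\|\le1$. Taking for $f$ a coordinate
vector shows that every column of $U$ has norm strictly less than $1$. Hence
there is a constant $0<q<1$ such that, on $\mathcal K$, all column sums of the
matrix $M_{d,e}=|U_{d,e}|^2$ are at most $q$.

\medskip
\noindent\textit{IV. The traces.} The eigenvalues $\nu$ of $U$ satisfy
$|\nu|\le1$. They differ from $1$ by \eqref{eq:det}, since $L$ has real spectrum.
For $\lambda\in\mathcal K$ they therefore stay in a compact subset of
$\{|\nu|\le1,\ \nu\ne1\}$. On such a set $\sum_n\nu^n/n$ converges uniformly to
$-\log(1-\nu)$, by Dirichlet's test and Abel's theorem. Summing over the
eigenvalues gives, with uniform convergence on $\mathcal K$,
\begin{equation}\label{eq:logdet}
\det(I-U)=\exp\Bigl(-\sum_{n=1}^\infty\frac{\tr U^n}{n}\Bigr).
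\end{equation}

\medskip
\noindent\textit{V. The repetitions.} A closed walk of $n$ steps traverses a
unique primitive orbit $p$ some number $r$ of times, and starts at one of its
$n_p$ positions. Hence
\begin{equation}\label{eq:orbits}
\frac{\tr U^n}{n}=\sum_{p,r:\ rn_p=n}\frac{a_p^r}{r}.
\end{equation}
The same count for $M$ gives $\sum_{n_p=m}|a_p|^2\le\tr M^m\le2Bq^m$. Also
$|a_p|\le q^{n_p/2}<1$, since no entry of $M$ exceeds $q$. Together these give
\begin{equation}
\sum_{n_p=m}|a_p|^r\le2B\,q^{rm/2}\qquad(r\ge2).
\end{equation}
Expand each $\log(1-a_p)$ in powers of $a_p$ and compare with \eqref{eq:orbits}:
\begin{equation}
\Bigl|\sum_{n_p\le N}\log(1-a_p)+\sum_{n\le N}\frac{\tr U^n}{n}\Bigr|
=\Bigl|\sum_{p,r:\ n_p\le N<rn_p}\frac{a_p^r}{r}\Bigr|
\le2B\sum_{n>N}n\,q^{n/2}.
\end{equation}
The inequality holds because only terms with $r\ge2$ remain, and at most $n$
pairs $(m,r)$ satisfy $rm=n$. The bound tends to $0$ as $N\to\infty$. In view of
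\eqref{eq:logdet}, this proves \eqref{eq:main}.

\medskip
The secular function and the trace formula of \cite{Sm} now follow. For real
$\lambda$ one has $\rho_j=\overline{\mu_j}/\mu_j$, so $U$ is unitary by
\eqref{eq:loss}. Since $U$ is the reversal $J$ followed by the blocks
\eqref{eq:sigma}, its determinant is $(-1)^Bi^{2B}\prod_j\rho_j=\prod_j\rho_j$.
With the branch $(\det U)^{-1/2}=\prod_j\mu_j/|\mu_j|$, equation \eqref{eq:det}
becomes
\begin{equation}
Z_S(\lambda)\equiv2^{-B}(\det U)^{-1/2}\det(I-U)
=\frac{\det(\lambda I-L)}{\prod_j\bigl(u_j^2+(u_j-\lambda)^2\bigr)^{1/2}}.
\end{equation}
This function is real, and its zeros are the $\lambda_k$ with their
multiplicities.

For $\im\lambda<0$, the logarithmic derivatives of \eqref{eq:det} and
\eqref{eq:logdet} give
\begin{equation}
\sum_{k=1}^V\frac1{\lambda-\lambda_k}
=\sum_{j=1}^V\frac1{\mu_j}-\frac{d}{d\lambda}\sum_{n=1}^\infty\frac{\tr U^n}{n}.
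\end{equation}
Evaluate this at $\lambda-i\epsilon$ with $\lambda$ real, take the imaginary
part, and insert \eqref{eq:orbits}. In the sense of distributions,
\begin{equation}
\begin{split}
\sum_{k=1}^V\delta(\lambda-\lambda_k)
={}&\frac1\pi\sum_{j=1}^V\frac{u_j}{u_j^2+(u_j-\lambda)^2}\\
&-\frac1\pi\lim_{\epsilon\to0^+}\im\frac{d}{d\lambda}
\sum_{n=1}^\infty\ \sum_{p,r:\ rn_p=n}\frac{a_p(\lambda-i\epsilon)^r}{r}.
\end{split}
\end{equation}
This is the trace formula. (The factor $1/r$ is printed as $1/n(p)$ in the
preprint of \cite{Sm}.)

\section{Classical dynamics and the order of summation}

The matrix $M$ is the classical transition matrix of \cite{KS,Sm}. It conserves
probability for real $\lambda$. Below the real axis it loses probability at every
step, and this is what controls the repeated orbits in step V. The device is
familiar from Dirichlet $L$-functions to the right of the critical line, where
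the higher prime powers converge absolutely and only the primes need care.

The quantum evolution need not decay in the same way. To see this, repeat steps I
and II for $I-sU$, with $f_d=\sqrt{w_d}\,(g_d+isg_{\hat d})/(1+s^2)$. For
$s\ne\pm i$ they give
\begin{equation}
\det(I-sU)=(1+s^2)^{B-V}
\det\Bigl((1+s^2)I+2s\operatorname{diag}(\mu_j^{-1})\,(C+isD)\Bigr),
\end{equation}
which is the two-variable formula of \cite{KKS} for the present operator. If
$B>V$, it follows by continuity that $\pm i$ are eigenvalues of $U(\lambda)$ for
every $\lambda$. The spectrum of $U$ is then not contained in the open unit disc,
although this was the reason given in \cite{Sm} for expanding the logarithm. In
\cite{KKS} the product is expanded in $s$, without a discussion of convergence at
$s=1$. Steps III--V fill this gap, and I know of no earlier argument that does
so.

Some prescription for the order of the factors in \eqref{eq:zeta} is unavoidable.
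Suppose that $B>V$, that $\im\lambda<0$ and that $\sum_p|a_p|<\infty$. Then
$\sum_n|\tr U^n|/n<\infty$ by \eqref{eq:orbits}, so
\begin{equation}
\det(I-sU)=\exp\Bigl(-\sum_{n=1}^\infty\frac{s^n\tr U^n}{n}\Bigr)
\end{equation}
is bounded away from zero in $|s|<1$. This contradicts its vanishing at
$s=\pm i$. For such graphs the product converges at every point of the lower half
plane, and absolutely at none.

\end{document}
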